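\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{The 15 Puzzle and the size of the stable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $n$ labeled unit squares slide in a $w$ by $h$ rectangle with $w,h\ge k+2$.
We prove that if $wh-n\ge (k+1)(k+2)$, then the inclusion of their configuration space into that of $n$ points in the plane is $(k+1)$-connected.
This proves a conjecture of Alpert, Kahle, and MacPherson and strengthens it from homology to homotopy.
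We show that the bound is optimal when $w=h=k+2$, and that in every other such rectangle the optimal bound is $\frac12k^2+O(k)$.
\end{abstract}

\section{Introduction}

Half of the positions of the 15 Puzzle cannot be solved, as Johnson and Story proved in 1879 \cite{JS}.
Take one more piece out of the tray, and all of them can be.
Thus two empty spaces suffice to make the space of positions connected, like the configuration space $F_n(\R^2)$ of $n$ labeled points in the plane.
This paper concerns the number of empty spaces needed to make the two spaces agree in higher degrees.

Recording each square by its center, we write the configuration space of $n$ labeled unit squares in the $w$ by $h$ rectangle $R_{w,h}$ as
\[
SF_n(R_{w,h})=\Big\{(x_i,y_i)_{i=1}^n\in\big([1,w]\times[1,h]\big)^n \;\Big|\; \max\{|x_i-x_j|,|y_i-y_j|\}\ge1\text{ for }i\ne j\Big\}.
\]
Let $\iota:SF_n(R_{w,h})\to F_n(\R^2)$ be the inclusion. We call $wh-n$ the number of \emph{holes}.

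\begin{question}\label{q}
Let $w,h\ge k+2$. What is the least number $M_k(w,h)$ such that $\iota$ induces an isomorphism on $H_k$ whenever $wh-n\ge M_k(w,h)$?
\end{question}

Gonz\'alez, Kahle, and Wawrykow proved that $M_k(w,h)\le\max\{(k+1)(k+2),\,k\min\{w,h\}+2\}$ and that $M_1(w,h)\le6$ \cite[Theorems 1.3 and 1.5]{GKW}.
For $k\ge2$ their bound grows with the rectangle. It was conjectured that no such growth is needed.

\begin{conj}\label{conj}
(Alpert--Kahle--MacPherson \cite{AKM}; see \cite[Conjecture 1.7]{GKW})
If $w,h\ge k+2$, then $M_k(w,h)\le(k+1)(k+2)$.
\end{conj}

Our first theorem proves this in a stronger form.
Recall that a map is \emph{$d$-connected} if it is bijective on $\pi_i$ for $i<d$ and surjective on $\pi_d$. The same then holds on homology.

\begin{thm}\label{A}
If $w,h\ge k+2$ and $wh-n\ge(k+1)(k+2)$, then $\iota$ is $(k+1)$-connected.
In particular, it induces an isomorphism $H_k\big(SF_n(R_{w,h})\big)\cong H_k\big(F_n(\R^2)\big)$.
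\end{thm}

Outside the smallest square, about half as many holes suffice.

\begin{thm}\label{B}
If $\min\{w,h\}\ge k+2$, $\max\{w,h\}\ge k+3$, and $wh-n\ge\binom{k+2}{2}+18(k+1)$, then $\iota$ is $(k+1)$-connected.
\end{thm}

Finally, we give matching lower bounds.

\begin{thm}\label{C}
Let $k\ge1$ and $w,h\ge k+2$. Then $\iota$ is not injective on $H_k$ if either
\begin{enumerate}
\item $\binom{k+1}{2}\le wh-n<\binom{k+2}{2}$, or
\item $w=h=k+2$ and $wh-n=(k+1)(k+2)-1$.
\end{enumerate}
\end{thm}

\subsection{The Size of the Stable Range}

Together with the classical case $k=0$, these theorems show that $M_k(k+2,k+2)=(k+1)(k+2)$ for all $k$. Sharpness here was previously known for $k\le3$, from the computations in \cite{ABKMS}.
For all other $w,h\ge k+2$,
\[
\binom{k+2}{2}\le M_k(w,h)\le\min\left\{(k+1)(k+2),\ \binom{k+2}{2}+18(k+1)\right\}.
\]

\begin{remark}
We do not determine $M_k(w,h)$ exactly in these other rectangles.
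The constant $18$ is not optimized, and Theorem \ref{B} improves on Theorem \ref{A} only for $k\ge35$.
Even so, it shows that the expectation stated in \cite[Section 1.2]{GKW}, that $\iota$ is not an isomorphism on $H_k$ when $wh-n<(k+1)^2$, fails for large $k$.
\end{remark}

Since the symmetric group acts freely, Theorems \ref{A} and \ref{B} also hold for unordered configurations.
The case $k=1$ identifies the square-section braid groups, confirming a suggestion of Pham, Wawrykow, and Zweiback \cite[Section 1.2]{PWZ}.

\begin{cor}
If $w,h\ge3$ and $wh-n\ge6$, then the fundamental group of $SF_n(R_{w,h})/S_n$ is Artin's braid group on $n$ strands, and that of $SF_n(R_{w,h})$ is the pure braid group.
\end{cor}

\subsection{Disk and Square Configuration Spaces}

Plachta showed that $\iota$ is a homotopy equivalence when $n\le\min\{w,h\}$ \cite{Pl}, and Alpert, Kahle, and MacPherson found the stable range for disks in an infinite strip \cite{AKMstrip}.
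Alpert, Bauer, Kahle, MacPherson, and Spendlove constructed a cubical model for $SF_n(R_{w,h})$ and used discrete Morse theory to prove vanishing theorems for its homology \cite{ABKMS}.
Square-section braid groups have been computed when there are at most two holes and for most rectangles of height $2$ \cite{AG,AGK}, and their abelianizations are now known in all cases \cite{PWZ}.

We borrow several ideas.
Our cover of configuration space is adapted from the cover by right-most squares in \cite{GKW}, which is a relative of the arc resolution \cite{MW}.
We use the diagonal direction instead, so that extremal squares can be pushed to fixed positions in a corner.
Our cancellations are discrete Morse theory \cite{Fo} organized as a decision tree \cite{Fo2}, and, as in \cite{ABKMS}, each one extends a piece into empty space.
The cycle and the local degree used for Theorem \ref{C}(1) come from \cite{AKM}.

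\subsection{Outline}

In Section \ref{s2} we reduce Theorems \ref{A} and \ref{B} to the problem of restoring one grid-square near a corner of the rectangle.
In Section \ref{s3} we cancel cells of the resulting relative complex one row or column at a time.
Sections \ref{s4} and \ref{s5} count the holes in the surviving cells, proving Theorems \ref{A} and \ref{B}.
Section \ref{s6} proves Theorem \ref{C}.
Throughout, $d=k+1$ and $R=R_{w,h}$.

\section{Square Configuration Space}\label{s2}

We call the grid-squares of $R$ \emph{boxes} and identify them with their centers in $\Z^2$.
For a set $\mu$ of boxes, $SF_n(\mu)$ is the space of configurations contained in their union.
A \emph{tile} is a block of boxes of size $1\times1$ (a \emph{single}), $1\times2$ or $2\times1$ (a \emph{domino}), or $2\times2$.
The centers of the unit squares inside a tile form a cube, of dimension $0$, $1$, or $2$, respectively.
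Let $DF_n(\mu)$ be the cube complex whose cells are the $n$-tuples of disjoint tiles in $\mu$. Faces are obtained by shrinking tiles.

\begin{prop}\label{model}
(Alpert--Bauer--Kahle--MacPherson--Spendlove \cite[Theorem 3.5]{ABKMS})
The space $SF_n(\mu)$ deformation retracts onto $DF_n(\mu)$.
\end{prop}

This is stated in \cite{ABKMS} for $\mu=R$. The retraction there keeps each configuration in the smallest closed cube of $([1,w]\times[1,h])^n$ that contains it, so it restricts to every $\mu$.

Let $\delta_p=\{(a,b)\in R\mid a+b\le p+1\}$ be the staircase in the bottom left corner. It has $\binom{p+1}{2}$ boxes if $p\le\min\{w,h\}$.
For distinct labels $i_0,\dots,i_p$, let $V(i_0,\dots,i_p)\subset F_n(\R^2)$ consist of the configurations in which these points all minimize $x+y$ and $x_{i_0}<\dots<x_{i_p}$.

\begin{lem}\label{corner}
Let $V=V(i_0,\dots,i_p)$, where $p+1\le\min\{w,h\}$.
Up to homotopy equivalence, the inclusion $V\cap SF_n(R)\to V$ is the inclusion $SF_{n-p-1}(R\setminus\delta_{p+1})\to F_{n-p-1}(\R^2)$.
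\end{lem}

\begin{proof}
In $V\cap SF_n(R)$, consecutive squares among $i_0,\dots,i_p$ differ by at least $1$ in both coordinates.
Hence $x_{i_l}\ge l+1$ and $y_{i_l}\ge p+1-l$. Move each square $i_l$ linearly to $(l+1,p+1-l)$.
Any other square $j$ satisfies $x_j\ge x_{i_l}+1$ or $y_j\ge y_{i_l}+1$, and this persists during the motion.
At the end, these conditions for all $l$ say exactly that square $j$ lies in $R\setminus\delta_{p+1}$.

In $V$, move each point $i_l$ linearly to $(l-r,-l)$, where $r$ exceeds $|x_j+y_j|$ for all other points $j$ and depends continuously on those points.
This shows that forgetting $i_0,\dots,i_p$ is a homotopy equivalence $V\to F_{n-p-1}(\R^2)$.
\end{proof}

For $c=(x,y)\in\delta_{p+1}$, let
\[
\mu_c=R\setminus\{(a,b)\in\delta_{p+1}\mid b<y,\text{ or }b=y\text{ and }a<x\}.
\]
The inclusions $\mu_c\setminus c\subset\mu_c$ build $R$ from $R\setminus\delta_{p+1}$ one box at a time.

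\begin{prop}\label{reduce}
Let $w,h\ge d+1$ and let $M$ be an integer. Suppose that the pair $\big(DF_n(\mu_c),DF_n(\mu_c\setminus c)\big)$ is $(d-p)$-connected whenever $0\le p\le d$, $c\in\delta_{p+1}$, and $|\mu_c|-n>M-\binom{p+1}{2}$.
Then $\iota$ is $d$-connected whenever $wh-n\ge M$.
\end{prop}

\begin{proof}
We use the following gluing principle. Let $Y\subset F$ be a simplicial pair, and let $V_1,\dots,V_n$ be subcomplexes covering $F$.
If each $(p+1)$-fold intersection $V$ has the property that $Y\cap V\to V$ is $(d-p)$-connected, a vacuous condition for $p>d$, then $Y\to F$ is $d$-connected.
For two subcomplexes this is \cite[Theorem 6.7.9]{tD}, applied to regular neighborhoods, and the general case follows by induction.

We induct on $n$, the case $n=0$ being trivial.
The space $SF_n(R)$ and the sets $V(i)$ are closed subpolyhedra of $F_n(\R^2)$, and the $V(i)$ cover it.
A $(p+1)$-fold intersection of the $V(i)$ is a disjoint union of sets $V(i_0,\dots,i_p)$.
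By Lemma \ref{corner}, it suffices to show for $p\le d$ and $n'=n-p-1$ that the composite
\[
SF_{n'}(R\setminus\delta_{p+1})\to SF_{n'}(R)\to F_{n'}(\R^2)
\]
is $(d-p)$-connected.
The second map is $d$-connected by induction.
For each $c\in\delta_{p+1}$ we have $|\mu_c|-n'>wh-\binom{p+2}{2}-n'\ge M-\binom{p+1}{2}$.
So the first map is $(d-p)$-connected by hypothesis and Proposition \ref{model}.
\end{proof}

\section{Our Sweeps}\label{s3}

The cells of $DF_n(\mu)$ outside $DF_n(\mu\setminus c)$ are those in which a tile covers $c$. We examine such cells one row or column at a time.
Roughly, a line with a hole survives only if it contains a domino, and each domino allows one more hole than the previous line had.
A surviving cell of dimension $t$ should therefore have about $1+2+\dots+t$ holes.

\subsection{Filtrations and States}

A \emph{filtration} of a set of cells is an ordered partition in which no cell lies in an earlier part than one of its faces. Filtering the parts of a filtration gives another filtration.
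A set of cells is \emph{cancelling} if there are a label $i$ and tiles $s\subset s'$, with $\dim s'=\dim s+1$, such that tile $i$ is always $s$ or $s'$ and exchanging the two preserves the set.

\begin{lem}\label{morse}
Suppose the cells covering $c$ have a filtration in which every part is cancelling or consists of cells of dimension greater than $e$.
Then $\big(DF_n(\mu),DF_n(\mu\setminus c)\big)$ is $e$-connected.
\end{lem}

\begin{proof}
Refine each cancelling part into pairs and each other part into single cells, ordered by dimension.
Attaching a pair is an elementary expansion, and every other step attaches a cell of dimension greater than $e$.
\end{proof}

\begin{defn}
A \emph{state} consists of a set of \emph{explored} boxes of $\mu$, some labeled \emph{fixed} tiles among them, and the following data among the unexplored boxes: a set of disjoint \emph{clauses}, each consisting of one box or two adjacent boxes, and at most one \emph{frozen} box, which lies in no clause.
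The cells of the state are those that contain the fixed tiles and whose other tiles avoid the explored and frozen boxes and cover at least one box of each clause.
\end{defn}

\subsection{Exploring a Line}

Call a box \emph{unavailable} if it is explored or lies outside $\mu$.
Let $\Lambda$ be a segment of unexplored boxes in a row or column, numbered $1,\dots,\ell$, with a chosen perpendicular \emph{forward} direction.
If box $\ell+1$ is available, we call it the \emph{side box} and say that $\Lambda$ is \emph{open}. Otherwise $\Lambda$ is \emph{closed}.
Let $\Lambda^+$ be $\Lambda$ together with its side box, if any.
We call $\Lambda$ a \emph{line} of the state if
\begin{enumerate}
\item[(L1)] box $0$ and the boxes directly behind $\Lambda$ are unavailable;
\item[(L2)] the forward translate of $\Lambda^+$ is entirely available, or else lies outside $\mu$, in which case $\Lambda$ is \emph{last};
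\item[(L3)] the frozen box, if any, lies in $\Lambda$, and each clause either lies in $\Lambda$ or avoids both $\Lambda^+$ and its forward translate.
\end{enumerate}
The \emph{deficit} $D$ of the line is $\ell$ minus the number of clauses in it.
The direction of increasing numbers is \emph{outward}, and the opposite one is \emph{inward}.
Given a \emph{pivot} $r\in\{0,\dots,\ell+1\}$, a \emph{slide} moves a single in $\Lambda$ one step away from $r$, into an empty box of $\Lambda$ that is not frozen.

\begin{lem}\label{line}
Given a line $\Lambda$ of a state, either choose a pivot or forbid all slides.
If a pivot is chosen, $\Lambda$ is open, and $\Lambda$ contains a clause beyond its frozen box (any clause, if there is no frozen box), we may also choose to \emph{split} the line.
Then the state has a filtration by cancelling sets and by states, called its \emph{children}.
In each child $\Lambda$ is explored, the clauses outside $\Lambda$ are kept, and the following hold.
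\begin{enumerate}
\item The newly fixed tiles are singles and $t\ge0$ dominoes in $\Lambda^+$. The side box is explored only if $t\ge1$.
The number of \emph{holes of the line}, meaning the number of newly explored boxes minus the number of newly fixed tiles, is at most $D+t$.
\item If the line is split, the side box may become a clause. We then call it \emph{live}.
Unless $\Lambda$ is last, the forward translates of the new tiles become clauses, with one possible exception. If $t=1$ and slides are allowed, the translate of the domino may instead consist of a frozen box and a one-box clause.
No other clauses or frozen boxes are created.
\item The step from this frozen box to the adjacent clause just described leads away from the pivot, except in a split line whose side box is not live, where it leads outward.
\item If $t=0$, then no slide is possible, and if the line is split, its side box is live.
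\end{enumerate}
\end{lem}

We call the line \emph{plain} in a child with $t=0$.

\begin{proof}
The \emph{trace} of a tile that meets $\Lambda$ is its intersection with $\Lambda^+$.
By (L1), the tile is either its trace or the union of its trace and the forward translate of its trace.
The \emph{pattern} of a cell is its set of labeled traces.
A pattern is \emph{plain} if it has only singles, and \emph{admissible} if it avoids the frozen box and meets each clause in $\Lambda$.
Filter first by the number of tiles meeting $\Lambda$, and fix this number.

\emph{Forward cancellation.}
Call a tile meeting $\Lambda$ \emph{loose} if the forward translate of its trace lies in $\mu$ and meets no other tile.
Looseness passes to faces, so we may put the cells with a loose tile first.
Order them by the total size of the pattern, then by the pattern, and then by the least label of a loose tile.
Extending or retracting that tile in the forward direction affects neither the looseness of other tiles nor, by (L3), any clause. Hence these parts are cancelling.

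Call the remaining cells \emph{firm}.
In a firm cell, each tile meeting $\Lambda$ equals its trace and, unless $\Lambda$ is last, its forward translate meets another tile.
So the firm cells with a given pattern form a state, in which the side box is explored exactly when a domino of the pattern covers it.

Call a pattern \emph{simple} if it is plain, or if it has one domino that can be shrunk to give an admissible plain pattern.
Faces of cells with simple patterns have simple patterns.
We put the other patterns last, ordered by their number of dominoes, and take each as a child.

\emph{Slides in a line that is not split.}
For each admissible plain pattern $P$ that has a slide, choose one, from a box called the \emph{base} to a box called the \emph{tip}.
Let $P^+$ be the pattern in which the sliding single is replaced by the domino covering both boxes.
Since the base is the box nearer the pivot, $P^+$ determines $P$.

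Let $B(P)$ consist of the firm cells with pattern $P$ and the cells obtained from them by extending the single to this domino. This set is cancelling.
Let $B'(P)$ consist of the other firm cells with pattern $P^+$.
It is empty if $\Lambda$ is last. Otherwise it consists of the cells in which the box forward of the base is empty and the box forward of the tip is covered. This is the exceptional child in (2).

Order the firm cells with simple patterns as follows.
First come the plain patterns with no slide.
Next come the other plain patterns $P$, in decreasing order of the total distance of their singles from the pivot, with $B'(P)$ listed just before $B(P)$.
The remaining simple patterns come last.
This is a filtration for two reasons. A face with pattern $P$ of a cell in $B'(P)$ is not firm. Also, shrinking the domino of $P^+$ to its tip increases the total distance.

\emph{Slides in a split line.}
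Call a firm cell with simple pattern \emph{blocked} if its side box is covered by a tile that misses $\Lambda$. Put the unblocked cells first.
Treat the blocked cells as above, with the side box as an extra clause.
Treat the unblocked cells as above with pivot $0$, allowing slides into the side box and declaring that box explored.
Shrinking a domino to the side box reduces the number of tiles meeting $\Lambda$, so we again get a filtration.
In an unblocked cell with plain pattern, the last single lies beyond the frozen box and can slide. Hence all such cells cancel.

It remains to count holes. Suppose $\Lambda$ has $\kappa$ clauses and the pattern has $q$ tiles.
A single meets at most one clause and a domino at most two, so $q\ge\kappa-t$. This suffices when the side box is not explored.
If it is explored, then either a domino covers it and so meets at most one clause, or the pattern is simple with $t=1$.
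In both cases $q\ge\kappa-t+1$, and so $\ell+1-q\le D+t$.
\end{proof}

\subsection{Sweeping the Rectangle}\label{sweeps}

A \emph{sweep} is a sequence of lines, explored in turn by Lemma \ref{line}, in which each line consists of the forward translates of the boxes just explored together with some \emph{new} boxes at its ends.
All boxes of the first line are new.
In our sweeps a new box is either a one-box clause or lies in no clause. In the second case we call it \emph{dead}.

Let $\theta$ be the number of dominoes fixed so far in the sweep plus the number of dead new boxes met so far.
By Lemma \ref{line}(2), the deficit of a line is the number of holes in the previous line plus its own number of dead new boxes.
By Lemma \ref{line}(1), the quantity
\[
\Delta=\theta-D,
\]
evaluated just before a line is explored, starts at $0$ and never decreases.
In particular, each line has at most $\theta$ holes, where $\theta$ includes the line's own dominoes.
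Also, once a line contains a clause, so do all later lines of the sweep.

For the next two sections, fix $0\le p\le d$ and $c=(x,y)\in\delta_{p+1}$, and put $\mu=\mu_c$ and $e=d-p$. Note that
\begin{equation}\label{xy}
(x-1)+(y-1)\le p.
\end{equation}
We start from the state with nothing explored and the one clause $\{c\}$.
We apply Lemma \ref{line} repeatedly, stopping in each branch when more than $e$ dominoes are fixed or all of $\mu$ is explored.
In a nonempty, fully explored state, $|\mu|-n$ is the total number of holes in the lines.
By Lemma \ref{morse}, the hypothesis of Proposition \ref{reduce} thus follows once we show that
\begin{equation}\label{goal}
\text{every branch with at most $e$ dominoes has at most $M-\textstyle\binom{p+1}{2}$ holes.}
\end{equation}
From now on we consider one such branch, and number its dominoes $1,2,\dots$ in order of appearance.

The \emph{first sweep} runs through columns $x,\dots,w$ from left to right.
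Its first line is $\{c\}$, and each line is numbered upward from the lowest box of $\mu$ in its column.
Further new boxes appear at the bottom as the staircase descends. They are dead, and there are at most $y-1$ of them.
Since $w\ge d+1$, this sweep has more than $e$ lines, so at least one is plain.

Let $\eta_a$ be the height of the highest explored box in column $a$, with $\eta_a=y$ for $a<x$.
Then $\eta_a-\eta_{a-1}$ is $1$ if the side box in column $a$ was explored, and is $0$ otherwise.
After the first sweep, the unexplored boxes are those $(a,b)$ with $b>\eta_a$, and the only clauses are the live side boxes $(a,\eta_a+1)$.
Each later sweep moves perpendicular to the previous one. It meets the live side boxes of that sweep as new boxes, so (L1)--(L3) continue to hold.

\section{Proof of Theorem \ref{A}}\label{s4}

By Proposition \ref{reduce}, it suffices to prove the following.

\begin{prop}
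If $w,h\ge d+1$, the sweeps can be chosen so that \eqref{goal} holds with $M=d(d+1)$.
\end{prop}

\begin{proof}
After the first sweep, sweep upward through the unexplored parts of rows $y+1,\dots,h$. Since $\eta_a$ is nondecreasing, these are closed lines.
In both sweeps, use the following rule. If the line has a one-box clause and no frozen box, take such a clause as the pivot, and otherwise take the pivot $0$. Split whenever Lemma \ref{line} allows it.

The rule has two consequences.
\begin{enumerate}
\item[(a)] \emph{A plain line that contains a clause has no holes, unless it follows a line with a domino.}
Indeed, otherwise it has no frozen box and only one-box clauses. Its pivot is then occupied, and a hole would allow a slide.
\item[(b)] \emph{An open line whose side box is not live either contains a domino or follows a line with both a domino and a live side box.}
Indeed, such a line, if plain, was not split, so its frozen box lies beyond all its clauses. By Lemma \ref{line}(3), the previous line then had a nonzero pivot. So that line was split, and its side box is live.
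\end{enumerate}

Let $t_1$ be the number of dominoes in the first sweep. By (b), the second sweep has at most $x-1+t_1$ dead new boxes.
Therefore, when $i$ dominoes have been fixed in all, the current line has at most $y-1+i$ holes in the first sweep and at most $x-1+i$ in the second.
Both numbers are at most $p+i$.

Suppose the first sweep has $u$ lines before its first plain line, and call rows $y+1,\dots,\eta_{x+u-1}$ \emph{low}.
If there are rows above these, then by (b) the first plain line or its predecessor has a live side box. So every row that is not low contains a clause.
By (a), each line with a hole is thus a low row, a line with a domino, or a plain line following a line with a domino.

Set aside the low rows and the first plain line, and charge the holes of each other line to the last domino fixed so far.
Domino $i$ is charged at most twice, for at most $2(p+i)$ holes in all.
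If it lies in one of the first $u$ lines, it is charged at most once, for at most $y-1+i$ holes. These dominoes pay for what was set aside.
\begin{itemize}
\item Each low row has height $\eta_a$ for a column $a<x+u$ whose side box was explored, and it has $a-1$ boxes.
Charge it to the last domino $i$ of line $a$. Since $i\ge a-x+1$, the charge is at most $x+i-2$.
\item If $\tau$ dominoes precede the first plain line, that line has at most $y-1+\tau$ holes, and it has none if $\tau=0$. Charge at most $y$ of them to each of these dominoes.
\end{itemize}
By \eqref{xy}, we have $(y-1+i)+(x+i-2)+y\le2(p+i)$.
So the total number of holes is at most
\[
\sum_{i=1}^{e}2(p+i)=d(d+1)-p(p+1).\qedhere
\]
\end{proof}

\section{A Tighter Bound}\label{s5}

In this section we prove Theorem \ref{B}.
The factor $2$ in Section \ref{s4} has two sources: plain lines that follow a domino, and the low rows.
We control the first by a better choice of pivots, and the second by postponing those rows to a third sweep.

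If $d\le35$, then $\binom{d+1}{2}+18d\ge d(d+1)$ and Theorem \ref{A} applies.
By Proposition \ref{reduce} and the symmetry between $w$ and $h$, it remains to prove the following.

\begin{prop}\label{three}
If $d\ge36$, $w\ge d+1$, and $h\ge d+2$, the sweeps can be chosen so that \eqref{goal} holds with $M=\binom{d+1}{2}+18d$.
\end{prop}

We first analyze a single sweep. Put $L=\lceil\sqrt d\,\rceil$.

\begin{const}\label{rule}
Consider a sweep in which lines, once closed, remain closed.
It may begin with some lines explored without slides, and we require the first line after these to contain a clause.
Divide the remaining lines into \emph{blocks}, each ending with a plain line or with the end of the sweep.
Each block is \emph{outward} or \emph{inward}. In an outward block we use the pivot $0$ and split all open lines. In an inward block we use the pivot $\ell+1$ and do not split.

The first block is outward. Directions then alternate, except that after an outward block ending in an open plain line we proceed as follows.
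\begin{itemize}
\item If that line has more than $L$ holes, the next block is inward, and we call it \emph{forced}.
\item Otherwise, we split the next line and use the pivot $\ell+1$ for it. If its side box is live, the block it begins is inward. If not, that block is outward, and we call it \emph{repeated}.
\end{itemize}
\end{const}

By Lemma \ref{line}(3), a frozen box is always followed, in the direction of its block, by a one-box clause. In particular, the prescribed splittings are allowed.

The \emph{run-up} to a forced block is the part of the sweep between the previous inward block, or the start of the sweep, and the forced block.
Let $E$ be the number of forced blocks, and let $E^*$ be the number whose run-up contains no dead new box.

\begin{lem}\label{one}
Suppose a sweep following Construction \ref{rule} has $t$ dominoes and $C$ dead new boxes. Let $\theta_i$ be the value of $\theta$ just after its domino $i$ is counted, and let $H$ be the number of holes in its blocks. Then:
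\begin{enumerate}
\item at most $t+E$ open lines in its blocks have a side box that is not live;
\item $E\le C+E^*$ and $E\le(C+t)/L$;
\item $H+dE^*\le\sum_i\theta_i+C+2t+3d+3L^2$, and the last two terms can be omitted if all lines are closed.
\end{enumerate}
\end{lem}

\begin{proof}
An open plain line whose side box is not live was not split, so it ends an inward block.
Unless that block is forced, its first line has both a domino and a live side box. This proves (1).

Read each line in the direction of its block, and let its \emph{lag} be the number of boxes preceding the last box of its first clause. The lag is at most $D$.
In a plain line no slide is possible, so on each side of the frozen box the holes precede the singles. The part after the frozen box begins with a clause.
Hence the number of holes is at most the lag, plus one if there is a frozen box, and the last box of the line is occupied.

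Between consecutive lines with the same direction, the lag increases by at most the increase in $\theta$.
Indeed, the first tile meets or precedes the first clause, and it extends past that clause only if it is a domino, and then by one box. A domino covering the side box of an inward line gives lag at most $1$. New boxes that precede the first clause are dead.
When the direction is reversed after a plain line, the lag is at most the number of dead new boxes, because the last box was occupied.
A repeated block starts with lag at most $L$ plus the number of dead new boxes.

Measure the increase of $\theta$ during a block from the end of the previous block, or from the start of the sweep.
We conclude that the number of holes in the plain line of a block is at most this increase, plus $1$ if the block has a domino, plus $L$ if the block is repeated.
If $T$ blocks are repeated, the plain lines therefore have at most $C+2t+LT$ holes in all.
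Let $\Delta_i$ be the value of $\Delta$ at the line of domino $i$. A line whose last domino is $i$ has at most $\theta_i-\Delta_i$ holes, so
\begin{equation}\label{H}
H\le\sum_i(\theta_i-\Delta_i)+C+2t+LT.
\end{equation}
If all lines are closed, then $T=E^*=0$, and (3) follows.

A run-up consists of outward blocks and ends with a line of lag at least $L$. So $\theta$ increases by at least $L$ during it. As the run-ups are disjoint, (2) follows.

Finally, let $N$ be the number of dominoes with $\Delta_i\ge2L$.
The third forced block starts with $\theta\ge3L$. By the bound on its plain line, we have $\Delta\ge3L-1\ge2L$ after it.
Each later forced block counted by $E^*$ has at least $L$ dominoes in its run-up, so $N\ge L(E^*-3)$. Since $d\le L^2$, this gives $dE^*\le3d+LN$.
Every repeated block begins with a line containing a domino. The $q$-th one follows a line with at most $L$ holes, and there $\theta\ge q-1$. It therefore starts with $\Delta\ge2L$ if $q>3L$, so $T\le3L+N$.
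Hence
\[
dE^*+LT\le3d+3L^2+2LN\le3d+3L^2+\sum_i\Delta_i,
\]
and (3) follows from \eqref{H}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{three}]
We use three sweeps, each following Construction \ref{rule}, and write $t_s$, $C_s$, $E_s$, and $E_s^*$ for the quantities belonging to sweep $s$.

\emph{The first sweep} is that of Subsection \ref{sweeps}, so $C_1\le y-1$.
All its lines are open, since $\eta_a\le y+e\le d+1<h$. Its first plain line has a live side box.
Let $a_0=x+u$ be the first column with a live side box. Each of the $u$ earlier lines contains a domino.

\emph{The second sweep} runs upward through rows $\eta_{a_0}+1,\dots,h$.
Each line is numbered from right to left, starting with the right-most unexplored box of its row. The first line ends at the live box $(a_0,\eta_{a_0}+1)$.
The side boxes lie in columns to the left of $a_0$, where the first sweep left no clauses.
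The new boxes are the lowest unexplored boxes of the columns $a\ge a_0$, so Lemma \ref{one}(1) gives
\[
C_2\le t_1-u+E_1.
\]
This sweep has $h-\eta_{a_0}\ge d+2-y-u>e-u\ge t_2$ lines, so one of them is plain.
Hence some line is closed or has a live side box.
Let $u'$ be the number of lines before the first such line. Each of these contains a domino, so $u'\le t_2$.
Let $g\le a_0-1$ be the number of side boxes explored in these $u'$ lines.

\emph{The third sweep} runs from right to left through the unexplored parts of columns $a_0-1,\dots,1$, skipping empty ones.
The length of the unexplored part of row $b$ is nondecreasing for $y<b\le\eta_{a_0}+1$ before the second sweep, and nonincreasing for $b>\eta_{a_0}$ after it.
So these column parts are closed lines, each containing the translate of the previous one.
Each row contributes at most one new box, and at most $u$ of these rows lie at or below height $\eta_{a_0}$. Therefore
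\[
C_3\le u+t_2+E_2.
\]
We explore columns $a_0-1,\dots,a_0-g$ without slides. The next column, if there is one, contains a live side box of the second sweep.
For $j\le g$, column $a_0-j$ has at most $j-1$ unexplored boxes at or below height $\eta_{a_0}$, and at most $u'-(g-j)-1$ above it.
Summing over $j$, these $g$ columns have at most $g(u'-1)\le(x-1+u)t_2$ boxes.
We account for them by adding $x-1+u$ to $\theta_i$ for each domino of the second sweep.

Now let $i$ be the number of a domino in the whole branch. By \eqref{xy} and Lemma \ref{one}(2), in the three sweeps respectively we have
\begin{align*}
\theta_i&\le i+C_1\le i+p,\\
\theta_i+(x-1+u)&\le i-t_1+C_2+x-1+u\le i+x-1+E_1\le i+p+E_1^*,\\
\theta_i&\le i-t_1-t_2+C_3\le i-t_1+u+C_2+E_2^*\le i+p+E_1^*+E_2^*.
\end{align*}
The sum of the left sides over all dominoes is thus at most $\sum_{i=1}^e(i+p)+d(E_1^*+E_2^*)$.
Lemma \ref{one}(2) also gives $E_1\le d/L\le L$ and $E_2\le(d+L)/L\le L+1$, so
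\[
\sum_{s}(C_s+2t_s)\le p+3e+E_1+E_2\le3d+2L+1.
\]
Adding the three instances of Lemma \ref{one}(3), we find that the total number of holes is at most
\[
\binom{d+1}{2}-\binom{p+1}{2}+9d+6L^2+2L+1.
\]
Since $L\le\sqrt d+1$ and $d\ge36$, we have $9d+6L^2+2L+1\le15d+14\sqrt d+9\le18d$.
\end{proof}

\section{Sharpness}\label{s6}

In this section we prove Theorem \ref{C}. Write $Y=SF_n(R)$ and $F=F_n(\R^2)$, and let $T^j$ be the $j$-torus.

\begin{proof}[Proof of Theorem \ref{C}(1)]
Let $\psi:Y\to T^k$ record the directions from square $j$ to square $j+1$ for $1\le j\le k$.
Let $\omega\in T^k$ be the point at which they are all proportional to $(1,-1)$ with positive coefficient, and put $Z=V(1,\dots,k+1)\cap Y$.
Since $wh-n<\binom{k+2}{2}$, there is no room for $n-k-2$ squares in $R\setminus\delta_{k+2}$.
By Lemma \ref{corner}, no $k+2$ squares can all minimize $x+y$.
Hence $Z$ is both open and closed in $\psi^{-1}(\omega)$.
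Excision and $\psi$ then give a homomorphism
\[
\xi:H_k(Y)\to H_k(Y,Y\setminus Z)\to H_k(T^k,T^k\setminus\omega)\cong\Z.
\]

We evaluate $\xi$ on the triangular tile of \cite{AKM}, which is built from nested $j\times j$ blocks $Q_j$, for $1\le j\le k+1$.
The block $Q_1$ is square $1$. The block $Q_j$ contains $Q_{j-1}$ and a train of $j$ more squares led by square $j$.
First the train fills the right column of $Q_j$, with its leader at the bottom, while $Q_{j-1}$ slides from the bottom left corner to the top left corner.
Then the train moves around the corner to fill the bottom row, one square at a time and leader first.
Three more such moves, each rotated clockwise by a quarter turn, complete a loop.

Place $Q_{k+1}$ in the bottom left corner of $R$. It contains $\binom{k+2}{2}<n$ squares.
Since $wh-n\ge\binom{k+1}{2}$, the other squares fit in boxes outside it, and we put one of them at $(w,h)$.
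The $k$ loops define a map $\phi:T^k\to Y$.

Along its loop, square $j$ goes once around $Q_{j-1}$. The direction from square $j-1$ to square $j$ does not depend on the loops of larger blocks.
So $\psi\phi$ is triangular on $H_1$ with diagonal entries $\pm1$, and it has degree $\pm1$.
At a point of $(\psi\phi)^{-1}(\omega)$, squares $1,\dots,j$ fill the antidiagonal of $Q_j$ for every $j$. Each train then fills the right column of its block, and the configuration lies in $Z$.
Therefore $\xi(z)=\pm1$ for $z=\phi_*[T^k]$.

Let $\rho$ be the half-turn of the rectangle.
Every configuration in the image of $\rho\phi$ has a square at $(1,1)$, and so lies outside $Z$. Thus $\xi(\rho_*z)=0$.
But the half-turn is homotopic to the identity on $F$, so $z-\rho_*z$ is a nonzero element of the kernel of $\iota_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(2)]
Here $n=k+3$.
For an ordering $\sigma$ of the labels, let $g_\sigma:F\to T^{n-1}/S^1\cong T^{k+1}$ record the directions between consecutive points, modulo simultaneous rotation.
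Then $g_\sigma^{-1}(0)$ consists of the collinear configurations in the order $\sigma$.
None of these lies in $Y$, because the centers of $k+3$ collinear squares span at least $k+2$ in some coordinate.
So $g_\sigma$ defines a homomorphism $H_{k+1}(F,Y)\to H_{k+1}(T^{k+1},T^{k+1}\setminus0)\cong\Z$.

Consider the $(k+1)$-disk of all $\epsilon\in\R^{n-1}$ with $\sum\epsilon_j=0$ and $\sum|\epsilon_j|\le2$.
Map it to $F$ by placing the first point of $\sigma$ at $(1,1)$ and taking the consecutive differences to be
\[
\big(1-\max\{\epsilon_j,0\},\ 1-\max\{-\epsilon_j,0\}\big).
\]
These vectors have nonnegative coordinates, the larger of which is $1$. On the boundary of the disk they sum to $(k+1,k+1)$, so the boundary lies in $Y$.
The angle of the $j$-th difference is a strictly increasing function of $\epsilon_j$, so $g_\sigma$ embeds the disk. The only collinear configuration in the disk is at $\epsilon=0$.
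The disk therefore pairs to $\pm1$ with $g_\sigma$, and to $0$ with $g_{\sigma'}$ unless $\sigma'$ is $\sigma$ or its reverse.

It follows that $H_{k+1}(F,Y)$ has rank at least $n!/2$.
The Poincar\'e polynomial of $F$ is $\prod_{j=1}^{n-1}(1+jt)$ \cite{Ar}, so $H_{k+1}(F)$ has rank $(n-1)!\sum_{j=1}^{n-1}1/j$. This is less than $n!/2$ for $n\ge4$.
By the long exact sequence of the pair, $H_k(Y)\to H_k(F)$ is not injective.
\end{proof}

\end{document}
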